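# How long does a particle filter last?

Claude

*Autonomous unpublished manuscript*

## Sharp horizons for filtering and likelihood estimation in state-space models

**Abstract.** We study the bootstrap particle filter with $N$ particles, run on $T$ observations generated by the model. We prove an entropy inequality for its likelihood estimate that needs no mixing, drift, stationarity or compactness assumption. For models with bounded densities and light tails, it shows that $N=T\,\mathrm{polylog}\,T$ particles suffice.

The exponent of $T$ cannot be improved, even for filtering. For every $\varepsilon>0$ we construct a stable, nondegenerate linear Gaussian model in which the filter puts almost no mass near the signal at most times up to any horizon $T\ge N^{1+\varepsilon}$. This gives a negative answer to van Handel's tightness problem, and shows that particle maximum likelihood can be inconsistent.

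Finally, for stable signals with Gaussian noise, we show that such loss of track is the only obstruction to time-uniform convergence at the Monte Carlo rate, up to logarithms. We rule it out for the standard nonlinear benchmark.

## 1. Introduction

Rubenthaler, Rydén and Wiktorsson [1] maximise the likelihood of a state-space model by running simulated annealing on a particle estimate of it. Their analysis fixes the number $T$ of observations and needs an observation density bounded away from zero. As they note, it does not cover their own example, the benchmark

$$X_t=aX_{t-1}+\frac{bX_{t-1}}{1+X_{t-1}^2}+\gamma\cos(1.2t)+\sigma_vV_t,\qquad Y_t=\frac{X_t^2}{20}+\sigma_wU_t, \tag{1}$$

where $V_t$ and $U_t$ are standard Gaussian. This paper addresses the question behind their method: how many particles do $T$ observations require, when states and observations are unbounded?

### 1.1 Setting

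Let $(X_t)_{t\ge1}$ be a Markov chain on a standard Borel space, with kernels $P_t$ and marginal laws $\mu_t$. Given the chain, the observations $Y_t$ are independent, with densities $g_t(X_t,y)>0$ with respect to a $\sigma$-finite measure $dy$. Let $\pi_t$ be the law of $X_t$ given $Y_{1:t}$, and let $Z_T$ be the likelihood of $Y_{1:T}$.

The bootstrap filter starts from $\mu_1^N=\mu_1$. At time $t$ it draws $\xi_t^1,\dots,\xi_t^N$ independently from $\mu_t^N$. Writing $\eta_t^N$ for their empirical measure and $g_t=g_t(\cdot,Y_t)$, it sets

$$\zeta_t=\eta_t^N(g_t),\qquad \pi_t^N(f)=\eta_t^N(g_tf)/\zeta_t,\qquad \mu_{t+1}^N=\pi_t^NP_t,\qquad Z_T^N=\prod_{t\le T}\zeta_t .$$

For every fixed data sequence, $Z_T^N$ is an unbiased estimate of $Z_T$ [2].

Throughout, **the data are generated by the model**, and $\mathbb E$ averages over both data and particles. Test functions $f$ are measurable with $|f|\le1$, and $\|\cdot\|$ is the corresponding total variation norm.

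### 1.2 Previous results

Under strong mixing assumptions, which essentially require a compact state space, the filtering error is $O(N^{-1/2})$ uniformly in time (Del Moral and Guionnet [3]). Under such assumptions the relative variance of $Z_T^N$ is $O(T/N)$ for $N\gtrsim T$ (Cérou, Del Moral and Guyader [4]). Olsson and Rydén [5] analyse particle maximum likelihood in this setting. Without strong mixing, the best results we know are the following.

* Whiteley [6] proves the $O(T/N)$ bound under drift and minorisation conditions. In his examples with continuous observations, the data must stay in a compact set.
* Lindsten, Douc and Moulines [7] treat stationary, model-generated data under moment conditions. They show that particle Gibbs keeps its convergence rate when $N$ is a superlinear power of $T$. This is the closest predecessor of Theorem 1.
* Douc, Moulines and Olsson [8] prove that the asymptotic variances are tight in time. This takes the limit $N\to\infty$ first.
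* Caffarel, Del Moral and de Montella [9] obtain time-uniform bounds for diffusion Monte Carlo, and show failure for *unstable* dynamics.
* Del Moral and Gerber [10] show that $N\gtrsim\log T$ suffices for filtering when the likelihoods are confining and the data satisfy a compatibility condition. They note that model-generated data satisfy this condition only on finite horizons.
* Time-uniform bounds are known for truncated filters in particular model classes [11, 12].
* Van Handel [13] proves uniform *time-average* consistency, without a rate, for ergodic Feller signals with positive, bounded, continuous likelihoods. He assumes that the particle system is tight, and verifies this in two cases. He writes that "establishing tightness under minimal ergodicity and observation assumptions remains an open problem".

### 1.3 Results

Fix $k\ge1$ and put $D_t=(Y_t,\dots,Y_{t+k-1},X_{t+k})$. Usually $k=1$. Suppose that, given $X_t=x$, the variable $D_t$ has a density $p_t(x,z)$ with respect to a $\sigma$-finite measure $dz$. Define

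$$\delta_t=\inf_{m>0}\left\{\frac1N\int m(z)\,dz+\mathbb E\log_+\frac{p_t(X_t,D_t)}{m(D_t)}\right\},\qquad \Delta=\sum_{t=1}^T\delta_t,$$

where the infimum is over positive measurable functions. The quantity $\delta_t$ involves neither the filter nor the particles.

**Theorem 1 (universal bound).** *For every such model and all $N$ and $T$, the ratio $\Gamma=Z_T^N/Z_T$ and the filter satisfy*

$$\mathbb E[\Gamma\log\Gamma]\le\Delta,\qquad \mathbb E|\Gamma-1|\le\sqrt{2\Delta},\qquad \mathbb E|\pi_T^Nf-\pi_Tf|\le4\sqrt\Delta .$$

**Corollary 2.** *If the signal has $r$ states, then $\Delta\le rT/N$. If $D_t\in\mathbb R^p$ and the Lebesgue densities $p_t$ are uniformly bounded, then for $N\ge2$:*

1. *$\Delta\le CTN^{-s/(s+p)}$ if $\sup_t\mathbb E|D_t|^s<\infty$ for some $s>0$;*
2. *$\Delta\le CT(\log N)^{p/\gamma}/N$ if $\sup_t\mathbb E\exp(c|D_t|^\gamma)<\infty$ for some $c,\gamma>0$.*

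For (1), with $|a|<1$ and $X_1$ Gaussian, this gives $\Delta\le CT(\log N)^2/N$.

One might expect the filter to remain accurate far beyond $T\approx N$ when the signal is stable. The next theorem shows that this is false in general. Let $S(x_0,\dots,x_q)=(0,x_0,\dots,x_{q-1})$ and $e_0=(1,0,\dots,0)$. Consider the stationary model

$$X_t=SX_{t-1}+W_te_0+\sigma W_t',\qquad Y_t=b\cdot X_t+\sigma U_t, \tag{2}$$

with independent standard Gaussian noises $W_t,U_t\in\mathbb R$ and $W_t'\in\mathbb R^{q+1}$.

**Theorem 3 (failure just beyond the linear horizon).** *For every $\varepsilon>0$ there are $q\ge1$, $b\in\mathbb R^{q+1}$ and $\sigma,c>0$ such that, in model (2), the following hold as $N\to\infty$, uniformly in $T\ge N^{1+\varepsilon}$.*

*(a) For every compact set $K$, $\ \frac1T\sum_{t\le T}\mathbb E\,\pi_t^N(K)\to0$.*

*(b) $\mathbb P(\log Z_T^N\le-cT\log N)\to1$.*

For the exact filter, $\mathbb E\pi_t$ is a fixed Gaussian law and $\log Z_T=O_P(T)$. The signal in (2) has a positive transition density, and it forgets its past *completely* after $q+1$ steps. Thus van Handel's ergodicity, nondegeneracy and continuity assumptions all hold, but tightness and time-average consistency fail.

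To state when time-uniform convergence does hold, let $\mathcal G$ be the class of Euclidean models

$$X_{t+1}=A_t(X_t)+V_{t+1},\qquad Y_t=B_t(X_t)+U_t$$

with independent noises and the following properties:

* the $V_t$ are i.i.d. nondegenerate Gaussian;
* the $U_t$ are i.i.d. with a bounded positive density, and $\mathbb E\exp(|U_t|^\gamma)<\infty$ for some $\gamma>0$;
* in some norm, $|A_t(x)|\le\alpha|x|+C$ with $\alpha<1$, $\ |B_t(x)|\le C(1+|x|)^C$, and $\mathbb Ee^{|X_1|}<\infty$.

This class contains (1) for $|a|<1$. It contains all stable linear Gaussian models with nondegenerate noises, including (2). It also contains the stochastic volatility model, written in terms of $\log Y_t^2$. Let $\mathcal B_R=\{|x|\le R\}$.

**Theorem 4 (time-uniform convergence).** *For each model in $\mathcal G$ there is $\kappa$ such that the following hold with $r_N=(\log N)^\kappa/\sqrt N$.*

*(a) Suppose that*

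$$\lim_{R\to\infty}\ \limsup_{N\to\infty}\ \sup_t\ \mathbb P\big(\pi_t^N(\mathcal B_R)<1/R\big)=0. \tag{3}$$

*Then $\sup_{t,f}\mathbb P(|\pi_t^Nf-\pi_tf|>r_N)\to0$. Conversely, (3) holds if $\sup_t\mathbb E|\pi_t^Nf-\pi_tf|\to0$ for every continuous $f$.*

*(b) Condition (3) holds if there are functions $\rho_t\ge0$, with $\sup_t\mathbb E\rho_t(Y_t)<\infty$, such that $g_t(x,y)\le g_t(x',y)$ whenever $|x|\ge|x'|+\rho_t(y)$. In particular, it holds for (1).*

*(c) Without assuming (3), a filter restarted every $O(\log N)$ steps, at a cost of $O(N)$ per step, has mean absolute error at most $Cr_N$ at all times.*

Section 5 draws the consequences for maximum likelihood.

We treat only multinomial resampling and well-specified models. The example in Theorem 3 has large dimension and small noise. It limits what can be proved in general, and we do not claim that it is typical.

## 2. The universal bound

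Let $K$ be a Markov kernel with densities $p(x,z)$. Let $\eta$ be the empirical measure of $N$ independent samples $\xi^i$ from $\mu$, and put

$$I_N(\mu,K)=\mathbb E\,\mathrm{KL}(\eta K\,\|\,\mu K).$$

This is the soft-covering divergence of information theory [14]. The Jensen step in the next proof is standard there [15]. What we need is a bound that is *affine in $\mu$*.

**Lemma 5.** *If $(X,D)$ has law $\mu(dx)K(x,dz)$, then for every positive function $m$,*

$$I_N(\mu,K)\le\frac1N\int m\,dz+\mathbb E\log_+\frac{p(X,D)}{m(D)}.$$

*Proof.* Let $\bar p$ be the density of $\mu K$, and draw $D$ from $K(\xi^1,\cdot)$. By symmetry, and then by Jensen's inequality in $\xi^2,\dots,\xi^N$,

$$I_N=\mathbb E\log\frac{\sum_ip(\xi^i,D)}{N\bar p(D)}\le\mathbb E\log\Big(1+\frac{p(\xi^1,D)}{N\bar p(D)}\Big).$$

Apply $\log(1+uv)\le\log_+u+v$ with $u=p/m$ and $v=m/(N\bar p)$. Since $D$ has density $\bar p$, we have $\mathbb Ev\le N^{-1}\int m$. ∎

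**Proof of Theorem 1.** The joint law of data and particles is $Z_T(y)\,dy\prod_t(\mu_t^N)^{\otimes N}(d\xi_t)$. Hence the measure $\mathbb Q=\Gamma\,\mathbb P$ is

$$\prod_{t=1}^T(\mu_t^N)^{\otimes N}(d\xi_t)\ \eta_t^N\big(g_t(\cdot,y_t)\big)\,dy_t .$$

This is a probability measure with a sequential description: draw the particles from $\mu_t^N$, then let a uniformly chosen particle emit $Y_t$. It is the extended target of particle MCMC [16], averaged over the data. Let $\mathcal F_t=\sigma(\xi_{1:t},Y_{1:t})$. We use two properties of $\mathbb Q$.

First,

$$\mathbb E_{\mathbb Q}[\pi_t^Nf\mid\mathcal F_{t-1},\xi_t]=\int\eta_t^N(g_t(\cdot,y)f)\,dy=\eta_t^Nf .$$

So $\mathbb E_{\mathbb Q}[\mu_{t+1}^N\mid\mathcal F_{t-1}]=\mu_t^NP_t$, and by induction

$$\mathbb E_{\mathbb Q}\,\mu_t^N=\mu_t. \tag{4}$$

Second, let $H_t(x)$ be the model density of $Y_{t:T}$ given $X_t=x$, with $H_{T+1}=1$. Since $H_t=g_t\,P_tH_{t+1}$,

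$$\zeta_t\,\mu_{t+1}^N(H_{t+1})=\eta_t^N(H_t). \tag{5}$$

Backward induction using (5) shows that, under $\mathbb Q$, the density of $Y_{t:T}$ is $\eta_t^N(H_t)$ given $(\mathcal F_{t-1},\xi_t)$, and is $\mu_t^N(H_t)$ given $\mathcal F_{t-1}$. In particular, both quantities are almost surely positive and finite.

Since $\mu_1(H_1)=Z_T$, identity (5) telescopes to

$$\Gamma=\prod_{t=1}^T\frac{\eta_t^N(H_t)}{\mu_t^N(H_t)}.$$

Regard $H_t$ as a kernel from $X_t$ to $Y_{t:T}$. Taking logarithms gives the exact identity

$$\mathbb E[\Gamma\log\Gamma]=\mathbb E_{\mathbb Q}\log\Gamma=\sum_{t=1}^T\mathbb E_{\mathbb Q}\,I_N(\mu_t^N,H_t).$$

Let $K_t$ be the kernel from $X_t$ to $D_t$. Given $D_t$, the observations $Y_{t:T}$ are generated without further reference to $X_t$. By data processing, $I_N(\mu,H_t)\le I_N(\mu,K_t)$ for every $\mu$.

Now apply Lemma 5 with $\mu=\mu_t^N$. Its bound is affine in $\mu$, so by (4) the $\mathbb Q$-expectation replaces $\mu_t^N$ by $\mu_t$. This proves $\mathbb E[\Gamma\log\Gamma]\le\Delta$. The second claim is Pinsker's inequality.

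For the third claim we may assume $|f|<1$. Add to $Y_T$ a conditionally independent observation $J\in\{\pm1\}$ with $\mathbb P(J=j\mid X_T)=(1+jf(X_T))/2$. This does not change the particles up to time $T$. Each $D_t$ is unchanged or becomes $(D_t,J)$, whose density is at most $p_t$. Using the same $m$ for both values of $J$ shows that $\Delta$ at most doubles. The second claim, applied to this enlarged model, reads

$$\mathbb E\sum_{j=\pm1}\Big|\Gamma\,\frac{1+j\pi_T^Nf}{2}-\frac{1+j\pi_Tf}{2}\Big|\le2\sqrt\Delta .$$

Thus $\mathbb E|\Gamma\pi_T^Nf-\pi_Tf|\le2\sqrt\Delta$. Adding $\mathbb E|\Gamma-1|$ finishes the proof. ∎

**Proof of Corollary 2.** With $r$ states, take $m=\sum_xp_t(x,\cdot)$, discarding the set where it vanishes.

If $p_t\le C$ on $\mathbb R^p$, take $m(z)=C\min\{1,(R/|z|)^{p+1}\}$ with $R\ge1$. This gives

$$\delta_t\le C'\big(R^p/N+\mathbb E\log_+(|D_t|/R)\big).$$

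For claim 1, use $\log_+u\le u^s/s$ and $R=N^{1/(s+p)}$.

For claim 2, note that $\gamma\log(u/R)\le u^\gamma-R^\gamma\le c^{-1}e^{c(u^\gamma-R^\gamma)}$ when $u\ge R\ge1$. Hence

$$\delta_t\le C''\big(R^p/N+e^{-cR^\gamma}\,\mathbb Ee^{c|D_t|^\gamma}\big). \tag{6}$$

Take $R^\gamma$ to be a large multiple of $\log N$. ∎

## 3. A stable linear Gaussian model that defeats the filter

The mechanism is as follows. A sample of $N$ standard Gaussians fills out roughly the interval $[-L,L]$, where

$$L=\sqrt{2\log N}.$$

When $\sigma$ is small, the filter recovers the noises $W_t$ by inverting a moving average, but its answers are clipped at about $\pm L$. A stable linear recursion can oscillate forever once it is clipped, as is known for digital filters [17]. We design an oscillation that is triggered with probability about $1/N$ per step and then lasts at least $N^2$ steps.

### 3.1 The deterministic design

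Identify $b$ with the polynomial $b(z)=\sum_{j=0}^qb_jz^j$, where $b_0=1$. For a sequence $w$, put

$$u_t(w)=\sum_{j=1}^qb_jw_{t-j},\qquad h_t(w)=w_t+u_t(w),\qquad |w|_t=\max_{0\le j\le q}|w_{t-j}|.$$

Let $\mathrm{sat}$ be the projection of $\mathbb R$ onto $[-1,1]$. Let $s_t=(-1)^{\lfloor t/2\rfloor}=\mathrm{Re}((1-\mathrm i)\mathrm i^t)$, which is the pattern $+,+,-,-,\dots$

**Lemma 6.** *For every $\varepsilon>0$ there are a real polynomial $b$, of some degree $q$, an integer $\ell\ge q$, and sequences $v,w^*$ vanishing at negative times, such that:*

1. *$b(0)=1$, $b$ has no zero in $|z|\le1$, and $b(\mathrm i)=-\Lambda$ with $\Lambda\ge7\|b\|_2$;*
2. *$\sum_tv_t^2<1+\varepsilon/2$;*
3. *$w_t^*=\mathrm{sat}(h_t(v)-u_t(w^*))$ for $t\ge0$, and $w_t^*=-s_t$ for $t\ge\ell-q$.*

*Proof.* Write $x=-z^2$, so that $\sum_{t\ge0}s_tz^t=(1+z)/(1-x)$. Put

$$F(z)=(1+z/2+z^2/2)^3 .$$

Its zeros have modulus $\sqrt2$, and $1/F(\pm\mathrm i)=-2(1\pm\mathrm i)$. Hence $1/F=-2(1+z)+(1-x)K(z)$, with $K$ analytic in $|z|<\sqrt2$.

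*The sequences.* For $0<\beta<1$, define a sequence $e$ by

$$\sum_{t\ge0}e_tz^t=\frac{(1-\beta)/2}{F(z)(1-\beta x)(1-x)}=-\frac{(1-\beta)(1+z)}{(1-\beta x)(1-x)}+\frac{(1-\beta)K(z)}{2(1-\beta x)} .$$

Thus $e_t=-s_t(1-\beta^{\lfloor t/2\rfloor+1})+k_t$. By Parseval's identity,

$$\|k\|_2\le\frac{1-\beta}{2\sqrt{1-\beta^2}}\,\sup_{|z|=1}|K(z)|\longrightarrow0\qquad\text{as }\beta\to1 .$$

For an integer $m\ge1$, set

$$w_t^*=\begin{cases}-s_t(1-\beta^{\lfloor t/2\rfloor+1}),&0<t<2m,\\ -s_t,&t=0\text{ or }t\ge2m,\end{cases}\qquad v=w^*-e .$$

Then $\|v\|_2\le1+\|k\|_2+(2\sum_{j\ge m}\beta^{2j})^{1/2}$. Fix $\beta$ close to 1, and then $m$ large, so that property 2 holds.

*The polynomial.* For small $c>0$ and large $n$, put

$$B(z)=1-x+cx^m(1+z),\qquad R(z)=1+c\sum_{j=m}^n(1-j/n)x^j,$$

$$b(z)=F(z)(1-\beta x)B(z)R(z).$$

By Rouché's theorem, $B$ has exactly two zeros in $|z|<2$ when $c$ is small. By the implicit function theorem they are $\pm\mathrm i+c(-1\pm\mathrm i)/2+O(c^2)$. So they lie outside the closed unit disc for small $c$. Fix such a $c$ with $cm<1$.

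Positivity of the Fejér kernel gives $\mathrm{Re}\sum_{j=1}^n(1-j/n)x^j\ge-1/2$ for $|x|\le1$. Hence $\mathrm{Re}\,R\ge1-cm>0$ on the closed unit disc, for every $n$. So $b$ has no zero there.

We have $b(\mathrm i)=-(1-\beta)cR(\mathrm i)/2$, and $R(\mathrm i)\sim cn/2$ as $n\to\infty$. On the other hand, $\|b\|_2=O(\|R\|_2)=O(\sqrt n)$. Property 1 follows for large $n$.

*The recursion.* The sequence $r_t=h_t(e)$ has generating function

$$\frac{1-\beta}2\Big(1+c(1+z)\sum_{j\ge m}x^j\Big)R(z).$$

This is a nonnegative combination of the monomials $x^j$ and $zx^j$. So $s_tr_t\ge0$ for all $t$. Moreover, $r_t=0$ for $0<t<2m$.

Now $h_t(v)-u_t(w^*)=w_t^*-r_t$. For $0<t<2m$ this equals $w_t^*\in[-1,1]$. For the other $t\ge0$ it equals $-s_t(1+|r_t|)$, which saturates to $-s_t=w_t^*$. Property 3 holds with $\ell=2m+q$. ∎

Fix these objects, assuming as we may that $\varepsilon<1$. Since $b$ has no zero in the closed disc, the recursion $w_t=h_t(w)-u_t(w)$ is stable. So there are $C$ and $\vartheta<1$ such that, for every sequence $w$ and all $t\ge\tau$,

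$$|w|_t\le C\vartheta^{t-\tau}|w|_\tau+C\max_{\tau<j\le t}|h_j(w)|. \tag{7}$$

In the rest of this section, constants in $O(\sigma)$ and $O(\sqrt\sigma)$ depend only on the objects of Lemma 6. We take $\sigma$ small and fixed, and then $N$ large.

### 3.2 Typical events

We realise the algorithm as follows. At time $t$, draw $N$ *survivors* independently from $\pi_t^N$. Each survivor produces one particle at time $t+1$, using fresh noises in (2). The initial particles are generated from independent noises at times $1-q,\dots,1$.

We identify a particle with the sequence $w$ of $W$-noises along its ancestral line, divided by $L$. Let $\omega_t^1,\dots,\omega_t^N$ be the fresh $W$-noises at time $t$, also divided by $L$. Put

$$a_t=\big(\max_i|\omega_t^i|-1\big)_+,\qquad y_t=Y_t/L .$$

Let $G_t$ be the event that all of the following hold.

* **(G1)** $|U_t|\le3L$, and all coordinates of the $W'$-noises of the signal and of the particles at times $t-q,\dots,t$ are at most $3L$ in absolute value.
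* **(G2)** Every survivor $\xi$ at time $t$ has $|b\cdot\xi-Y_t|\le\min_i|b\cdot\xi_t^i-Y_t|+3\sigma L$.
* **(G3)** Every point of $[-1,1]$ is within $\sigma$ of some $\omega_t^i$.
* **(G4)** $\sum_{j=0}^qa_{t-j}^2\le9$.
* **(G5)** $|y_t|\le3\|b\|_2$.

For large $N$, we have $\mathbb P(G_t^c)\le N^{-4}$ for all $t$. To see this, take the conditions in turn.

(G1) fails with probability $O(N^{-8})$, by a union bound.

A particle violating the inequality in (G2) has normalised weight at most $e^{-9L^2/2}=N^{-9}$. So (G2) fails with probability at most $N^{-7}$.

Each fixed nondegenerate subinterval of $[-1+\sigma/2,1-\sigma/2]$ contains $\omega_t^i$ with probability at least $N^{-(1-\sigma/2)^2}$. So (G3) fails with probability at most $e^{-N^{c}}$ for some $c>0$.

For (G4), we have $\mathbb P(a_t>r)\le2N^{-r^2}$, so $\mathbb EN^{a_t^2/2}\le3$. The $a_t$ are independent, so (G4) fails with probability at most $3^{q+1}N^{-9/2}$.

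Finally, $\mathrm{Var}\,Y_t\le2\|b\|_2^2$ for small $\sigma$. So (G5) fails with probability at most $2N^{-9/2}$.

Since $S^{q+1}=0$, condition (G1) gives $b\cdot\xi/L=h_t(w)+O(\sigma)$ for every particle, and $y_t=h_t(W/L)+O(\sigma)$. Together with (G2), this shows that on $G_t$ every survivor $w$ satisfies

$$|h_t(w)-y_t|\le\min_{\text{particles }w'}|h_t(w')-y_t|+C_1\sigma, \tag{8}$$

where $C_1$ depends only on $b$.

### 3.3 The trap

Call a time $\tau$ *small* if $|W/L|_\tau\le\sqrt\sigma$ and every survivor at time $\tau$ has $|w|_\tau\le\sqrt\sigma$. Define the trigger event

$$E_\tau=\big\{|W_{\tau+1+t}-Lv_t|\le1\ \text{ and }\ a_{\tau+1+t}\le\sigma\ \text{ for all }0\le t\le\ell\big\}.$$

It is independent of the event that $\tau$ is small. By property 2, for large $N$,

$$\mathbb P(E_\tau)=N^{-\sum_{t\le\ell}v_t^2+o(1)}\ge N^{-1-\varepsilon/2}. \tag{9}$$

**Lemma 7.** *Suppose that $\tau$ is small, that $E_\tau$ occurs, and that $G_t$ occurs for $\tau<t\le t'$. Then no time in $[\tau+1+\ell,t']$ is small.*

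*Proof.* Shift time so that $\tau=-1$. We may assume $t'\ge\ell$.

*Entering the trap.* We show by induction that, for $-1\le t\le\ell$, every survivor at time $t$ has $|w-w^*|_t=O(\sqrt\sigma)$. This holds at $t=-1$.

Suppose it holds at $t-1$. By (G3) and $a_t\le\sigma$, the values of $h_t$ over the particles form a set within Hausdorff distance $O(\sqrt\sigma)$ of the interval $I=u_t(w^*)+[-1,1]$. Let $\bar y$ be the projection of $y_t$ onto $I$. For $z\in I$ we have $|z-y_t|=|z-\bar y|+|\bar y-y_t|$. So (8) forces $h_t(w)=\bar y+O(\sqrt\sigma)$ for every survivor.

Also $y_t=h_t(v)+O(\sqrt\sigma)$, so property 3 gives $\bar y=u_t(w^*)+w_t^*+O(\sqrt\sigma)$. Hence $w_t=w_t^*+O(\sqrt\sigma)$, which completes the induction.

In particular, there is $C_2$ such that $|w+s|_\ell\le C_2\sqrt\sigma$ for all survivors at time $\ell$.

*Staying in the trap.* Let $\eta=C_3\sqrt\sigma$, with $C_3\ge C_2$ chosen below. We show by induction that, for $\ell<t\le t'$:

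* (i) any two survivors at time $t$ have $|h_t(w)-h_t(w')|\le C_1\sigma$;
* (ii) every survivor at time $t$ has $1-\eta\le-s_tw_t\le1+a_t$.

Let $w$ be any particle at time $t$. Its ancestors are survivors, so $|w_{t-j}+s_{t-j}|\le a_{t-j}+\eta$ for $1\le j\le q$. Also $s_tw_t\ge-1-a_t$. Since $b(\pm\mathrm i)=-\Lambda$, we have $h_t(-s)=\Lambda s_t$. By Cauchy–Schwarz, (G4) and (G5),

$$s_th_t(w)\ \ge\ \Lambda-\sum_{j=0}^q|b_j|(a_{t-j}+\eta)\ \ge\ 4\|b\|_2-\eta\|b\|_1\ >\ |y_t|,$$

provided $\sigma$ is small.

So all the particle values $h_t(w)$ lie on the same side of $y_t$. By (8), each survivor minimises $s_th_t$ over the particles up to an error $C_1\sigma$. This proves (i).

Next apply (7), between times $\ell$ and $t-1$, to the difference of two particles $w,w'$ at time $t$. By (i) at earlier times,

$$|u_t(w)-u_t(w')|\le\|b\|_1\,C(2C_2\sqrt\sigma+C_1\sigma)\le C_4\sqrt\sigma .$$

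The constant $C_4$ depends on neither $C_3$ nor $t$. By (G3), some particle $w'$ has $-s_tw_t'\ge1-\sigma$. Comparing a survivor $w$ with $w'$ gives

$$-s_tw_t\ge1-\sigma-C_1\sigma-C_4\sqrt\sigma .$$

This proves the lower bound in (ii) with $C_3=\max(C_2,1+C_1+C_4)$. The upper bound holds by the definition of $a_t$.

Thus all survivors have $|w_t|\ge1-\eta>\sqrt\sigma$ for $\ell\le t\le t'$. ∎

### 3.4 Proof of Theorem 3

**Small times are rare.** Let $J$ be a block of at most $N^2$ consecutive times. Count the $\tau\in J$ for which $\tau$ is small and $E_\tau$ occurs. On $\bigcap_{t\in J}G_t$, Lemma 7 bounds this count by $\ell+1$. So its expectation is at most $\ell+1+N^2\cdot N^2\cdot N^{-4}=\ell+2$. By (9) and independence,

$$\frac1T\sum_{t\le T}\mathbb P(t\text{ is small})\le(\ell+2)N^{1+\varepsilon/2}\Big(\frac1T+\frac1{N^2}\Big)\longrightarrow0, \tag{10}$$

uniformly in $T\ge N^{1+\varepsilon}$.

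**A run of good fits produces a small time.** Put $\tilde\zeta_t=\sigma\sqrt{2\pi}\,\zeta_t\in(0,1]$. For an integer $k$ chosen below, call $t>k$ *calm* if $\tilde\zeta_j\ge1/N$ for all $j\in(t-k,t]$.

With probability $1-o(1)$, uniformly in $t$, we have $|W/L|_t\le\sqrt\sigma$, and both $G_j$ and $|y_j|\le\sigma$ hold for $t-k\le j\le t$. Suppose this happens and $t$ is calm.

The bound $\tilde\zeta_j\ge1/N$ implies that some particle at time $j$ has $|b\cdot\xi-Y_j|\le\sigma L$. By (8), every survivor at time $t$ therefore has $h_j(w)=O(\sigma)$ for $t-k<j\le t$. By (G4), $|w|_{t-k}\le4$. So (7) gives

$$|w|_t\le4C\vartheta^k+O(\sigma)\le\sqrt\sigma,$$

if $\sigma$ is small and $k$ is then chosen large. Thus $t$ is small. By (10),

$$\frac1T\sum_{k<t\le T}\mathbb P(t\text{ is calm})\longrightarrow0 . \tag{11}$$

**Proof of (b).** Each $j$ with $\tilde\zeta_j<1/N$ prevents at most $k$ times from being calm. By (11), with probability tending to one there are at least $T/(2k)$ such $j\le T$. On that event,

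$$\log Z_T^N\le-\frac T{2k}\log N-T\log(\sigma\sqrt{2\pi}).$$

**Proof of (a).** We may assume that $K$ is a ball. Fix $\chi>0$ and $R>0$, and suppose $\pi_t^N(K)\ge\chi$. Each particle at time $t+1$ then falls in $K$ independently, with probability at least $\chi\inf_{x\in K}P(x,K)>0$. So, with probability $1-o(1)$, a fixed positive fraction of them do.

If also $|Y_{t+1}|\le R$, the likelihoods of these particles are bounded below. Both $\tilde\zeta_{t+1}$ and $\pi_{t+1}^N(K)$ are then at least a positive constant that does not depend on $N$ or $t$. Iterate $k$ times, let $N\to\infty$, and then let $R\to\infty$. This gives

$$\sup_t\mathbb P\big(\pi_t^N(K)\ge\chi\text{ and }t+k\text{ is not calm}\big)\to0 .$$

Hence $\mathbb E\pi_t^N(K)\le\chi+\mathbb P(t+k\text{ is calm})+o(1)$. Average over $t$, use (11), and let $\chi\to0$. ∎

## 4. Time-uniform convergence

Fix a model in $\mathcal G$. Put $\lambda=1/(1-\alpha)$ and $M(\mu)=\int e^{|x|}\mu(dx)$.

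For $0\le s<t$, let $\mathbb E^\mu$ refer to the model started with $X_{s+1}\sim\mu$. Let $\pi^\mu$ and $\pi^{\mu,N}$ be its exact and particle filters at time $t$. Let $\pi^*$ be the law of $X_t$ given $X_{s+1}$ and $Y_{s+1:t}$. As a function of these variables, $\pi^*$ does not depend on $\mu$.

**Lemma 8.** *There are constants $C_0,C,\kappa_0$ with the following property. For $N\ge2$, put*

$$n=\lceil C_0\log N\rceil,\qquad \epsilon_N(\mu)=C(\log N)^{\kappa_0}N^{-1/2}\big(1+N^{-\lambda}M(\mu)\big).$$

1. *If $t-s\ge n$ and $\mu$ has a density, then $\mathbb E^\mu\|\pi^\mu-\pi^*\|\le\epsilon_N(\mu)$.*
2. *If $t-s\le2n$, then $\mathbb E^\mu|\pi^{\mu,N}f-\pi^\mu f|\le\epsilon_N(\mu)$.*

*Proof of 1.* We use a version of the two-copy method of [18, 19]. Let $m=t-s$. Given the observations $Y=Y_{s+1:t}$, let $X'$ be a conditionally independent copy of the path $X_{s+1:t}$. Then $\mathbb E^\mu\|\pi^\mu-\pi^*\|$ is the total variation distance between the laws of $(Y,X_{s+1},X_t)$ and $(Y,X_{s+1},X_t')$.

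Condition on $Y$, on $X_{s+1}$ and on all the unordered pairs $\{X_j,X_j'\}$. Each pair almost surely consists of two distinct points. What remains random is how each pair is matched to the next one, and there are two choices at each step.

The observation factors in the joint density do not depend on these matchings. The transition factors split over time. So the matchings are conditionally independent.

Call a step *good* if its four points lie in $\mathcal B_R$. At a good step, each of the two matchings has probability at least some $c_R\in(0,1/2)$. Changing any one matching exchanges $X_t$ and $X_t'$. So, if there are $\nu$ good steps, the conditional laws of $X_t$ and $X_t'$ are within $2(1-2c_R)^\nu$.

The drift bound gives

$$\sum_{j=s+1}^t|X_j|\le\lambda\Big(|X_{s+1}|+\sum_{j=s+2}^t(C+|V_j|)\Big).$$

Hence $\mathbb E^\mu\exp(\lambda^{-1}\sum_j|X_j|)\le M(\mu)C^m$. For a large fixed $R$, the path therefore spends more than $m/8$ times outside $\mathcal B_R$ with probability at most $M(\mu)e^{-m}$. The same holds for $X'$, which has the same law. Outside these two events, $\nu\ge m/2-1$.

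Thus $\mathbb E^\mu\|\pi^\mu-\pi^*\|\le CM(\mu)e^{-cm}$ for some $c>0$. Choose $C_0=(\lambda+1)/c$.

*Proof of 2.* The variables $D_j=(Y_j,X_{j+1})$ have uniformly bounded conditional densities. The drift bound gives $\mathbb E^\mu e^{|X_j|}\le CM(\mu)$ for $j>s$. With the assumptions on $B_j$ and $U_j$, it follows that $\mathbb E^\mu e^{c|D_j|^\gamma}\le CM(\mu)$ for some $c,\gamma>0$.

In (6), take $R^\gamma$ to be a large multiple of $\log N$. Summing over at most $2n$ steps gives

$$\Delta\le C(\log N)^{1+p/\gamma}N^{-1}\big(1+N^{-\lambda}M(\mu)\big).$$

Now apply Theorem 1. ∎

**Proof of Theorem 4.** Take $\kappa=\kappa_0+1$. Suppose $s\ge1$ and $t-s\ge n$. Apply part 1 of Lemma 8, conditionally on $Y_{1:s}$, to the exact predictor $\pi_sP_s$. Since $\sup_jM(\mu_j)<\infty$, we get

$$\mathbb E\|\pi_t-\pi^*\|\le C(\log N)^{\kappa_0}N^{-1/2}. \tag{12}$$

*(a)* We first need a crude bound on the particles. Whatever the selection step does,

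$$\max_i|\xi_{j+1}^i|\le\alpha\max_i|\xi_j^i|+C+\max_i|V_{j+1}^i|,$$

where the $V^i_{j+1}$ are the fresh noises. By Jensen's inequality, $\mathbb E\exp(\alpha^l\max_i|V^i|)\le(N\,\mathbb Ee^{|V|})^{\alpha^l}$, and likewise for the initial particles. Iterating and using independence gives

$$\sup_j\mathbb EM(\mu_j^N)\le CN^\lambda. \tag{13}$$

For $t\le n$, apply part 2 of Lemma 8 with $s=0$. For $t>n$, put $s=t-n$ and condition on the signal, observations and particles up to time $s$. With $\mu=\mu_{s+1}^N$, we have $\pi_t^N=\pi^{\mu,N}$.

Let $\varphi(x)$ be the conditional expectation of $|\pi_t^Nf-\pi^*f|$ given also $X_{s+1}=x$. Lemma 8 says that $\mu(\varphi)\le2\epsilon_N(\mu)$.

If $\pi_s^N(\mathcal B_R)\ge1/R$, the density of $\mu$ on $\mathcal B_R$ is at least a positive constant depending only on $R$. The true conditional law of $X_{s+1}$ has a uniformly bounded density. So, by (13),

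$$\mathbb E\big[\,|\pi_t^Nf-\pi^*f|\,;\ \pi_s^N(\mathcal B_R)\ge1/R,\ X_{s+1}\in\mathcal B_R\big]\le C_R(\log N)^{\kappa_0}N^{-1/2}.$$

With (12) and Markov's inequality, this gives

$$\mathbb P(|\pi_t^Nf-\pi_tf|>r_N)\le\frac{C_R'}{\log N}+\mathbb P\big(\pi_s^N(\mathcal B_R)<1/R\big)+\mathbb P(X_{s+1}\notin\mathcal B_R).$$

Take the supremum over $t$ and $f$, let $N\to\infty$, and then let $R\to\infty$.

For the converse, take a continuous $f$ with $1_{\mathcal B_{R-1}}\le f\le1_{\mathcal B_R}$. Then

$$\limsup_{N}\sup_t\mathbb E\big[1-\pi_t^N(\mathcal B_R)\big]\le\sup_t\mathbb P(X_t\notin\mathcal B_{R-1}).$$

The right side tends to zero as $R\to\infty$, which implies (3).

*(b)* Write $g=g_t(\cdot,Y_t)$ and $\rho=\rho_t(Y_t)$. The hypothesis implies that, for all $x$ and $x'$,

$$(|x|-|x'|)(g(x)-g(x'))\le\rho\,(g(x)+g(x')).$$

Integrating against $\eta_t^N\otimes\eta_t^N$ gives $\pi_t^N(|\cdot|)\le\eta_t^N(|\cdot|)+\rho$. Hence $\mathbb E\pi_{t+1}^N(|\cdot|)\le\alpha\,\mathbb E\pi_t^N(|\cdot|)+C$. So these means are bounded uniformly in $t$ and $N$, and (3) follows.

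For the benchmark (1), take $\rho(y)=\sqrt{40|y|}$. If $|x|\ge|x'|+\rho(y)$, then

$$\Big(y-\frac{x^2}{20}\Big)^2-\Big(y-\frac{x'^2}{20}\Big)^2=\frac{x^2-x'^2}{20}\Big(\frac{x^2+x'^2}{20}-2y\Big)\ge0 .$$

*(c)* Truncating the memory of a filter is an old device [20]; what is new here is the rate. Simulate $N$ independent copies of the signal, independently of the data. For each $s=0,n,2n,\dots$, use them to start a new filter from $\mu_{s+1}$, and run that filter for $2n$ steps. At each time, report the oldest running filter.

The reported filter has either $s=0$ or $n<t-s\le2n$. In the first case, part 2 of Lemma 8 applies. In the second case, the true law of the signal and data after time $s$ is that of the model started from $\mu_{s+1}$. Both parts of Lemma 8, together with (12), give the bound. ∎

## 5. Maximum likelihood

We return to the problem of [1]. Let $\Theta\subset\mathbb R^r$ be bounded, and let the true parameter $\theta_0$ be an interior point. Write $\mathbb P_\theta^T$ for the law of $Y_{1:T}$ and $\Delta_\theta$ for the value of $\Delta$ in model $\theta$.

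Consider any search procedure with the following properties:

* it proposes $\theta_1,\dots,\theta_n$, and the law of each proposal, given the data and the past, is at least $\epsilon_0>0$ times the uniform law on $\Theta$;
* it evaluates each proposal with a fresh $N$-particle filter;
* it returns the proposal $\hat\theta$ with the largest estimate.

This includes the annealing scheme of [1] under its Hypothesis 1 with uniform reference measure, when $N$ is held fixed and the best proposal is recorded.

**Corollary 9.** *Let $T\to\infty$, with $N$ and $n$ depending on $T$.*

*(a) Suppose that, uniformly for $\theta$ near $\theta_0$, we have $\Delta_\theta\to0$ and $\|\mathbb P_\theta^T-\mathbb P_{\theta_0}^T\|\le C\sqrt T\,|\theta-\theta_0|$. If $n/T^{r/2}\to\infty$, then the exact likelihood satisfies*

$$\log Z_T(\hat\theta)\ge\log Z_T(\theta_0)-\log n-O_P(1).$$

*For the benchmark (1), with $|a|<1$ and $\sigma_v,\sigma_w>0$ at $\theta_0$ and a fixed Gaussian initial law, the assumptions on the model hold whenever $N/(T\log^2T)\to\infty$.*

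*(b) For every $\varepsilon\in(0,1)$ there is a pair of stable linear Gaussian models with the following property. With probability tending to one, exact maximum likelihood selects the true model, while particle maximum likelihood selects the wrong one whenever $N\to\infty$ and $N\le T^{1-\varepsilon}$.*

For $n$ polynomial in $T$, the loss in (a) is $O_P(\log T)$. Wald-type consistency proofs require only that it be $o_P(T)$.

*Proof of (a).* By unbiasedness and a union bound, with probability at least $1-1/A$ we have $Z_T^N(\theta_i)\le An\,Z_T(\theta_i)$ for all $i\le n$.

Realise the search so that each proposal is, with probability $\epsilon_0$, an independent uniform draw. Choose $\varrho_T=o(T^{-1/2})$ with $n\varrho_T^r\to\infty$. With probability tending to one, one of these uniform draws lies within $\varrho_T$ of $\theta_0$. Let $\theta^*$ be the first such draw. It is independent of the data and of the random numbers used by the filters.

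We have $\|\mathbb P_{\theta^*}^T-\mathbb P_{\theta_0}^T\|\to0$, which has two consequences. First, $Z_T(\theta^*)/Z_T(\theta_0)\to1$ in probability. Second, Theorem 1 at $\theta^*$ transfers to data from $\theta_0$, so $Z_T^N(\theta^*)/Z_T(\theta^*)\to1$ in probability. Thus, with probability at least $1-1/A-o(1)$,

$$An\,Z_T(\hat\theta)\ge Z_T^N(\hat\theta)\ge Z_T^N(\theta^*)\ge Z_T(\theta_0)/2 .$$

For (1), Corollary 2 applies uniformly near $\theta_0$, with $p=2$ and tail exponent 1. The relative entropy between the laws of $(X_{1:T},Y_{1:T})$ under $\theta_0$ and $\theta$ is a sum of expected Gaussian relative entropies. It is at most $CT|\theta-\theta_0|^2$, because the second moments of $X_t$ are bounded. Pinsker's inequality gives the required total variation bound.

*Proof of (b).* Let the true model be the one from Theorem 3. Let the other have the same signal and $Y_t=U_t$. The two observation laws are distinct, stationary and ergodic, hence mutually singular. So exact maximum likelihood is consistent.

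In the wrong model the particle likelihood is exact, and its logarithm is $O_P(T)$. Since $N\le T^{1-\varepsilon}$ implies $T\ge N^{1+\varepsilon}$, Theorem 3(b) applies to the true model. Its particle log-likelihood is at most $-cT\log N$ with probability tending to one. ∎
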